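\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}_1(\mathcal{X})}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RV}[1]{(\mathrm{RV}_{#1})}
\newcommand{\SV}{(\mathrm{SV})}

\title{Classification of the scaling limits of neutral types in logistic Bienaym\'e-Galton-Watson processes with a large carrying capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
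We study the frequencies of neutral types in a continuous-time Bienaym\'e-Galton-Watson process with logistic competition and an arbitrary offspring distribution, as the competition parameter tends to zero.
For a population started at its equilibrium size, we prove that these frequencies have a non-degenerate limit on some time scale if and only if the offspring distribution is in the domain of attraction of a stable law of index $\alpha\in(0,2]$ or has a slowly varying tail ($\alpha=0$).
For $\alpha\in[1,2]$, the limit is the $\mathrm{Beta}(2-\alpha,\alpha)$-Fleming-Viot process, and the genealogy of a sample converges in total variation to the dual coalescent.
For $\alpha<1$, the population size remains random, and the limit is an explicit random time change of that process which is not a $\Lambda$-Fleming-Viot process.
We also prove that the population size concentrates if and only if the truncated mean of the offspring distribution is slowly varying, which includes every distribution with a finite mean.
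In that case, however irregular the tail, the genealogy is close to an explicit $\Lambda$-coalescent which depends on the competition parameter.
\end{abstract}

\section*{Introduction}

Kingman's coalescent \cite{K82} describes the genealogy of a sample from a large neutral population in which no family is very large.
To allow for large families, Pitman \cite{P99}, Sagitov \cite{S99} and Donnelly and Kurtz \cite{DK99} introduced $\Lambda$-coalescents.
Given a finite measure $\Lambda$ on $[0,1]$, this is the partition-valued Markov process $(\Pi_t,t\geq0)$ in which, when there are $j$ blocks, any given $i\geq2$ of them merge at rate $\int u^{i-2}(1-u)^{j-i}\Lambda(du)$.
We write $\beta_\alpha$ for the $\mathrm{Beta}(2-\alpha,\alpha)$ distribution, with $\beta_2=\delta_0$ and $\beta_0=\delta_1$.
The measures $\beta_2$, $\beta_1$ and $\beta_0$ give the Kingman, Bolthausen-Sznitman and star-shaped coalescents.

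Forwards in time, the corresponding object is the $\Lambda$-Fleming-Viot process of Bertoin and Le Gall \cite{BLG03}.
Let $\X$ be a compact metric space and $\M$ the space of probability measures on $\X$, with the weak topology.
Let $\mathcal D$ be the linear span of the functions $F(\rho)=f(\la\rho,\phi\ra)$, where $f$ is a polynomial and $\phi\in C(\X)$.
By polarisation, $\mathcal D$ is an algebra, and it is dense in $C(\M)$.
For $F\in\mathcal D$, set
\begin{equation}\label{def:G}
G_F(\rho,u):=\frac1{u^2}\int_\X\big(F((1-u)\rho+u\delta_x)-F(\rho)\big)\rho(dx),\qquad A_\Lambda F(\rho):=\int G_F(\rho,u)\Lambda(du).
\end{equation}
Here $G_F(\rho,\cdot)$ is a polynomial, so it is also defined at $u=0$.
The $\Lambda$-Fleming-Viot process is the unique solution of the martingale problem for $A_\Lambda$.
It is dual to the $\Lambda$-coalescent started from $l$ singletons, in the sense that
\begin{equation}\label{duality}
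\E\big[\la\rho_t,\phi\ra^l\big]=\E\Big[\prod_{B\in\Pi_t}\la\rho_0,\phi^{|B|}\ra\Big].
\end{equation}

For exchangeable models of fixed size, M\"ohle and Sagitov \cite{MS01} described all the possible limiting genealogies.
Schweinsberg \cite{S03} obtained Beta coalescents by sampling each generation from the offspring of a supercritical branching process with power-law tails.
Huillet and M\"ohle \cite{HM21} treated regularly varying tails of any index in a related model, also of fixed size.

In the logistic branching process of Lambert \cite{L05}, the size is instead regulated by competition.
Individuals have batches of $k$ children at rate $bp_k$ and die at rate $d+cN/K$, where $N$ is the population size and $K$ is large.
For binary branching, Billiard, Ferri\`ere, M\'el\'eard and Tran \cite{BFMT15} obtained a Fleming-Viot diffusion in the limit.
The closest results to ours are the following, due to Forien for the types and to Garrett and Nava Trejo for the genealogy.

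\begin{theorem}[\cite{F25,GN25}]\label{thm:known}
Suppose that $b\sum_kkp_k>d$ and that the population starts at its equilibrium size. In each of the following cases, there is a positive multiple $\Lambda$ of $\beta_\alpha$ such that the distribution of types converges to the $\Lambda$-Fleming-Viot process and the genealogy of a sample converges to the $\Lambda$-coalescent.
\begin{enumerate}
\item[i)] $\sum_kk^{2+\delta}p_k<\infty$ for some $\delta>0$. Then $\alpha=2$ and the time scale is $K$.
\item[ii)] $p_k\sim p_0k^{-1-\alpha}$ for some $\alpha\in(1,2)$. The time scale is $K^{\alpha-1}$.
\item[iii)] $p_k\sim p_0k^{-2}$. Then $\alpha=1$, the time scale is $1$ and the size is of order $K\log K$.
\end{enumerate}
\end{theorem}

Andr\'e, Foutel-Rodier and Schertzer \cite{AFS25} proved convergence to Kingman's coalescent under a finite second moment, and for more general density dependence.
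All these results give sufficient conditions.
They do not cover the infinite variance laws attracted to the Gaussian, slowly varying corrections, irregular tails, or the range $\alpha<1$.
Nor do they say whether other limits can occur.

We answer these questions for the logistic model.
Theorem~\ref{thm:main} gives a necessary and sufficient condition for the types to have a scaling limit, lists all the limits, and shows that they are $\Lambda$-Fleming-Viot processes exactly when $\alpha\geq1$.
Theorem~\ref{thm:SV} describes the population under the weakest condition for which its size concentrates.
Theorem~\ref{thm:heavy} treats $\alpha<1$.
We do not consider mutation, which is included in \cite{GN25}, or other forms of density dependence.

Several ingredients come from earlier work.
Lyapunov functions for the population size are used in \cite{F25}; our choice gives a direct estimate which replaces the stochastic averaging principle used there.
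We read the genealogy from marks attached to the births, as in the modified lookdown construction of \cite{DK99}, which was applied to this model in \cite{GN25}.
The time change for $\alpha<1$ is the one found by Birkner et al.\ \cite{B05} for stable continuous-state branching processes without competition.
The necessity of our condition rests on a small-time expansion which holds for every offspring distribution.
To prove it, we weight a Lyapunov function by the variance of the types, which compensates exactly for the large births.
This weighting is close in spirit to the spinal changes of measure of \cite{AFS25}.

Section~\ref{sec:model} contains the model and the statements, and Section~\ref{sec:prelim} the estimates common to all the proofs.
Theorems~\ref{thm:SV}, \ref{thm:heavy} and \ref{thm:main} are proved in Sections~\ref{sec:SV}, \ref{sec:heavy} and \ref{sec:necessity}, respectively.

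\section{Definition of the model and main results}\label{sec:model}

Fix $b>0$, $c>0$, $d\geq0$ and a random variable $\xi$ with law $(p_k,k\geq1)$ on the positive integers. Let $K>0$ be a real parameter.
Each individual has a type in $\X$.
At rate $b$ it gives birth to an independent number of children, distributed as $\xi$, who receive its type.
It dies at rate $d+cN(t)/K$, where $N(t)$ is the population size.
Our only standing assumption is
\[
bm>d,\qquad\text{where } m:=\E[\xi]\in[1,\infty].
\]

The type distribution is the normalised empirical measure of the types.
Since parents and victims are chosen uniformly, its integral against any $\phi\in C(\X)$ is a bounded martingale along the jump chain.
If the population explodes, the type distribution therefore has a limit at the explosion time. We keep it equal to this limit afterwards, and set $N=\infty$.
If the population dies out, we keep the type distribution at its last value, which is a Dirac mass.

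The scales of size and time can be defined in the same way for all offspring distributions.
For real $n>0$, let
\[
U_n:=\frac{\xi}{n+\xi},\qquad g(n):=bn\,\E[U_n],\qquad q(n):=\E[U_n^2].
\]
Then $g'=bq$. The function $g$ is increasing and concave, with $g(n)\to bm$ and $g(n)/n\to0$ as $n\to\infty$.
Fix $n_0\geq2$ such that $g(n_0)>d$.
For large $K$, the equation
\begin{equation}\label{def:nK}
g(n_K)=d+\frac{cn_K}{K}
\end{equation}
has a unique solution in $(n_0,\infty)$, which we call the \emph{equilibrium size}.
The function $g(n)-d-cn/K$ is positive on $[n_0,n_K)$ and negative on $(n_K,\infty)$.
We have $n_K\to\infty$, and every large $n$ equals $n_K$ for $K=cn/(g(n)-d)$, a value which tends to infinity with $n$.
We define a rate $\lambda_K$ and a probability measure $\Lambda_K$ on $[0,1]$ by
\begin{equation}\label{def:LambdaK}
\lambda_K:=bn_Kq(n_K)+\frac{g(n_K)}{n_K},\qquad
\Lambda_K:=\frac1{\lambda_K}\Big(bn_K\,\E\big[U_{n_K}^2\delta_{U_{n_K}}\big]+\frac{g(n_K)}{n_K}\,\delta_0\Big).
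\end{equation}

We set $Z_K(t):=N(t/\lambda_K)/n_K$, and we let $\rho^K_t$ be the type distribution at time $t/\lambda_K$.
With the above conventions, $\la\rho^K_t,\phi\ra$ is a martingale for every $\phi\in C(\X)$.
We always assume that $\rho^K_0\to\rho_0$ in probability, where $\rho_0\in\M$ is deterministic.

To define the genealogy, sample $l$ individuals without replacement at time $T/\lambda_K$.
For $s\in[0,T]$, let $\Pi^K_{l,T}(s)$ be the partition of $[l]:=\{1,\dots,l\}$ which groups those with the same ancestor at time $(T-s)/\lambda_K$; we take the right-continuous version.
If the population has exploded or is too small to be sampled, $\Pi^K_{l,T}$ takes a cemetery value.
Path spaces are denoted by $\D$ and carry the Skorokhod $J_1$ topology.

\subsection{The classification}

For $\alpha\in[0,2]$, we consider the following condition.
\begin{center}
$\RV{\alpha}$\quad
\begin{tabular}{ll}
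$\P(\xi>x)$ is regularly varying with index $-\alpha$, & if $\alpha\in[0,2)$,\\
$\E[\xi^2\one_{\xi\leq x}]$ is slowly varying, & if $\alpha=2$.
\end{tabular}
\end{center}
For $\alpha>0$ and non-constant $\xi$, this says that $\xi$ is in the domain of attraction of an $\alpha$-stable law.

We call a family $(\theta_K)$ of positive numbers a \emph{non-degenerate time scale} if
\begin{itemize}
\item for each $t>0$, $\rho^K_{\theta_Kt}$ converges in distribution to some $\tilde\rho_t$ as $K\to\infty$,
\item $\tilde\rho_t\to\rho_0$ in probability as $t\downarrow0$, and $\P(\tilde\rho_t\neq\rho_0)>0$ for some $t$.
\end{itemize}
Since $\theta_K$ is arbitrary, all deterministic linear rescalings of time are allowed.

\begin{theorem}\label{thm:main}
Assume that $Z_K(0)\to1$ in probability and that $\rho_0$ is not a Dirac mass.
A non-degenerate time scale exists if and only if $\RV{\alpha}$ holds for some $\alpha\in[0,2]$.
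In that case, the non-degenerate time scales are exactly those which converge in $(0,\infty)$, and $\rho^K$ converges in distribution in $\D([0,\infty),\M)$.
\begin{enumerate}
\item[i)] If $\alpha\in[1,2]$, the limit is the $\beta_\alpha$-Fleming-Viot process.
\item[ii)] If $\alpha\in[0,1)$, the limit is the process of Theorem~\ref{thm:heavy} with $z=1$. No $\Lambda$-Fleming-Viot process has the same one-dimensional marginals.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:genealogy}
Assume that $Z_K(0)\to1$ in probability. The following are equivalent.
\begin{enumerate}
\item[i)] There exist $(\theta_K)$ and a finite measure $\Lambda\neq0$ such that, for all $l$ and $T$, the process $(\Pi^K_{l,\theta_KT}(\theta_Ks),s\in[0,T])$ converges in distribution to the $\Lambda$-coalescent.
\item[ii)] $\RV{\alpha}$ holds for some $\alpha\in[1,2]$.
\end{enumerate}
In that case $\Lambda$ is a multiple of $\beta_\alpha$, and for $\theta_K=1$ the convergence holds in total variation.
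\end{corollary}

\begin{remark}\label{rk:scales}
The scales can be read from Lemmas~\ref{lem:RV} and \ref{lem:SV} below.
If $m<\infty$, then $n_K\sim K(bm-d)/c$. If $m=\infty$ and $\alpha=1$, then $cn_K/K\sim b\,\E[\xi\wedge n_K]$. Moreover,
\[
\lambda_K\sim\begin{cases}
b\,(m+\E[\xi^2])/n_K&\text{if }\E[\xi^2]<\infty,\\
b\,\E[\xi^2\one_{\xi\leq n_K}]/n_K&\text{if }\alpha=2\text{ and }\E[\xi^2]=\infty,\\
b\,\Gamma(2-\alpha)\Gamma(1+\alpha)\,n_K\P(\xi>n_K)&\text{if }\alpha<2.
\end{cases}
\]
This recovers the scales of Theorem~\ref{thm:known}.
In case ii) of that theorem, our constant agrees with \cite{GN25} and with the generator used in the proof in \cite{F25}; the statement in \cite{F25} displays an extra factor $\alpha$.
Among the new cases, $p_k\sim p_0k^{-3}$ gives Kingman's coalescent on the time scale $K/\log K$.
A tail of order $x^{-\alpha}$ with $\alpha\in(0,1)$ gives a size of order $K^{1/\alpha}$ and a time scale of order $K^{1-1/\alpha}$.
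\end{remark}

\subsection{Offspring distributions with a slowly varying truncated mean}

The next result needs no regularity of the tail. We only assume that
\begin{center}
$\SV$\qquad $\mu(x):=\E[\xi\wedge x]$ is slowly varying at infinity.
\end{center}
This holds whenever $m<\infty$. It also holds under $\RV{1}$, by \cite[Proposition~1.5.9a]{BGT87}, and hence under $\RV{\alpha}$ for every $\alpha\in[1,2]$.

\begin{theorem}\label{thm:SV}
Assume $\SV$, and that $Z_K(0)$ is tight in $(0,\infty)$ as $K\to\infty$. Let $T>0$.
\begin{enumerate}
\item[i)] $\int_0^T|Z_K(t)-1|\,dt\to0$ in probability.
\item[ii)] For every $l$, the total variation distance between the law of $\Pi^K_{l,T}$ and that of the $\Lambda_K$-coalescent on $[0,T]$, started from $l$ singletons, tends to zero.
\item[iii)] Along any sequence of values of $K$ for which $\Lambda_K\to\Lambda$ weakly, $\rho^K$ converges in distribution in $\D([0,\infty),\M)$ to the $\Lambda$-Fleming-Viot process. If moreover $\Lambda=\delta_0$ and $Z_K(0)\to1$ in probability, then $\sup_{t\leq T}|Z_K(t)-1|\to0$ in probability.
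\end{enumerate}
Conversely, if $\SV$ fails, then i) fails for every initial condition.
\end{theorem}

\begin{remark}
A single offspring distribution with a finite mean can produce every probability measure $\Lambda$ along a subsequence.
Take $b>d$. Let $(\Theta_j)$ be finitely supported probability measures on $(0,1)\cap\mathbb Q$ which have every probability measure on $[0,1]$ as a limit point.
For each atom $u$ of $\Theta_j$, give mass $x_j^{-3/2}u^{-2}\Theta_j(\{u\})$ to the point $x_ju/(1-u)$, where $x_j$ is chosen so that these points are integers. Put the remaining mass at $1$.
If $x_j$ grows fast enough, this defines a law with $m<\infty$.
For $n=x_j$, the $j$-th group of atoms contributes $x_j^{-3/2}\Theta_j$ to $\E[U_n^2\delta_{U_n}]$, and the other atoms contribute a mass $o(x_j^{-3/2})$.
Hence $\Lambda_K-\Theta_j\to0$ when $n_K=x_j$.
\end{remark}

\subsection[The regime alpha less than 1]{The regime $\alpha<1$}

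Let $\alpha\in[0,1)$ and $\gamma:=1/(1-\alpha)=\int u^{-1}\beta_\alpha(du)$.
Let $(D(s),R_s)$ be the pure jump Markov process in $[0,1]\times\M$, started from $(1,\rho_0)$, with transitions
\begin{equation}\label{def:DR}
(y,\rho)\longrightarrow\big((1-u)y,\,(1-u)\rho+u\delta_x\big)\quad\text{at rate}\quad u^{-2}\beta_\alpha(du)\rho(dx).
\end{equation}
It has finite variation because $\gamma<\infty$.
The process $R$ is the $\beta_\alpha$-Fleming-Viot process, and $-\log D$ is a subordinator, which is finite at all times if $\alpha>0$.
For $\alpha\in(0,1)$ and $z>0$, set
\begin{equation}\label{def:Y}
Y(s):=\frac1{D(s)}\Big(z^{-\alpha}+\alpha\gamma\int_0^sD(v)^{-\alpha}dv\Big)^{-1/\alpha},\qquad I(s):=\int_0^sY(v)^{\alpha-1}dv.
\end{equation}
We shall see that $I(\infty)=\infty$, so that we can define
\[
Z(t):=Y(I^{-1}(t)),\qquad\rho_t:=R_{I^{-1}(t)}.
\]
The process $Z$ has drift $-\gamma Z^2$, and the pair $(Z,\rho)$ has transitions
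\begin{equation}\label{jumps:Zrho}
(z,\rho)\longrightarrow\Big(\frac z{1-u},\,(1-u)\rho+u\delta_x\Big)\quad\text{at rate}\quad z^{1-\alpha}u^{-2}\beta_\alpha(du)\rho(dx).
\end{equation}
Thus $Z$ is a logistic continuous-state branching process \cite{L05,Fo19} driven by an $\alpha$-stable subordinator.
Given $Z$, we define a coalescent $\Pi_{l,T}$ on $[l]$ as follows.
For each jump time $t<T$ of $Z$, at the backward time $T-t$, each block is selected independently with probability $1-Z(t-)/Z(t)$, and the selected blocks merge.

\begin{theorem}\label{thm:heavy}
Assume $\RV{\alpha}$ with $\alpha\in[0,1)$, and that $Z_K(0)\to z\in(0,\infty)$ in probability.
\begin{enumerate}
\item[i)] If $\alpha>0$, then $(Z_K,\rho^K)$ converges in distribution to $(Z,\rho)$ in $\D([0,\infty),(0,\infty]\times\M)$. For all $l$ and $T$, the pair $(Z_K,\Pi^K_{l,T})$ converges in distribution to $(Z,\Pi_{l,T})$.
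\item[ii)] If $\alpha=0$, then $\rho^K$ converges in distribution in $\D([0,\infty),\M)$ to the process
\[
\rho_t:=\rho_0\one_{t<\zeta}+\delta_x\one_{t\geq\zeta},
\]
where $x$ has law $\rho_0$, $\zeta$ is independent of $x$, and $\P(\zeta>t)=1/(1+zt)$.
\end{enumerate}
\end{theorem}

\section{Preliminary estimates}\label{sec:prelim}

Throughout, $C$ denotes a constant which does not depend on $K$ and may change from line to line. We set
\[
r_K:=\frac{cn_K}K=g(n_K)-d,\qquad\kappa_K:=\frac{r_K}{\lambda_K}.
\]
Since $g(n_K)\to bm>d$, we have $g(n_K)\leq Cr_K$ for large $K$. For $z>0$, let
\[
V(z):=z+\frac1z-2=\frac{(z-1)^2}z,\qquad\omega(z):=\Big|z-\frac1z\Big|,\qquad z^*:=\max\Big(z,\frac1z\Big).
\]
As $\omega^2=V(V+4)$, we have
\begin{equation}\label{V_omega}
|z-1|\leq\omega(z)\leq V(z)+2\sqrt{V(z)},\qquad z^*\leq V(z)+2.
\end{equation}

\subsection{The generator}

Let $N=zn_K\geq2$. Every transition from the state $(z,\rho)$ leads to a state of the form $(z/(1-u),(1-u)\rho+u\delta_x)$, where $x$ has law $\rho$.
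For a birth of $k$ children $u=k/(N+k)$, and for a death $u=-1/(N-1)$.
The generator of $(Z_K,\rho^K)$ is therefore
\begin{equation}\label{generator}
\cL_K\Phi(z,\rho)=\int\!\!\int\Big(\Phi\Big(\frac z{1-u},(1-u)\rho+u\delta_x\Big)-\Phi(z,\rho)\Big)\rho(dx)\frac{M_{K,z}(du)}{u^2},
\end{equation}
where $M_{K,z}$ is the measure on $[-1,1]$ defined by
\[
M_{K,z}:=\frac{bN}{\lambda_K}\E\big[U_N^2\delta_{U_N}\big]+d_K(z)\frac N{N-1}\,\delta_{-1/(N-1)},\qquad d_K(z):=\frac{d+r_Kz}{\lambda_K(N-1)}.
\]
In particular, $\cL_KF=\int G_F(\rho,u)M_{K,z}(du)$ for $F\in\mathcal D$, and
\begin{equation}\label{drift}
\int\frac{M_{K,z}(du)}u=\Delta_K(z)-d_K(z),\qquad\text{where }\Delta_K(z):=\frac{g(zn_K)-d-r_Kz}{\lambda_K}.
\end{equation}
While $Z_K$ is bounded, the jump rates are bounded, and Dynkin's formula applies to any function which is integrable under the jump kernel.
We use it with this localisation, together with Fatou's lemma, without further comment.

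Given $\phi\in C(\X)$, we write $H(\rho):=\la\rho,\phi^2\ra-\la\rho,\phi\ra^2$. A direct computation gives
\begin{equation}\label{H_jump}
\int_\X H((1-u)\rho+u\delta_x)\rho(dx)=(1-u^2)H(\rho).
\end{equation}
For a function $\psi$ on $[-1,1]$, let $\|\psi\|$ be the sum of its supremum norm and its Lipschitz constant.
For $F(\rho)=f(\la\rho,\phi\ra)$ with $f$ a polynomial, Taylor's formula gives
\begin{equation}\label{G_bound}
G_F(\rho,u)=\sum_{j\geq2}\frac{f^{(j)}(\la\rho,\phi\ra)}{j!}\,u^{j-2}\big\la\rho,(\phi-\la\rho,\phi\ra)^j\big\ra,\qquad\text{so}\quad\|G_F(\rho,\cdot)\|\leq CH(\rho).
\end{equation}

\begin{lemma}\label{lem:comparison}
For every offspring distribution, all large $K$ and all $N=zn_K\geq2$,
\begin{gather}
d_K(z)\leq2\max(1,1/z),\qquad M_{K,z}([-1,1])\leq4z^*,\label{mass}\\
\big|\la M_{K,z},\psi\ra-\la\Lambda_K,\psi\ra\big|\leq C\|\psi\|\big(\omega(z)+1/n_K\big),\label{comparison}\\
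(1-z)\Delta_K(z)\geq\big(\kappa_K-\max(1,1/z)\big)(1-z)^2.\label{restoring}
\end{gather}
Moreover, $(1-z)\Delta_K(z)\geq0$ whenever $N\geq n_0$.
\end{lemma}

\begin{proof}
Write $n=n_K$. For any real $z>0$,
\begin{equation}\label{U_scaling}
U_{zn}=\frac{U_n}{z(1-U_n)+U_n},
\end{equation}
and the denominator lies between $1$ and $z$.
Hence $U_N/U_n$ lies between $1$ and $1/z$, and $NU_N^2/(nU_n^2)$ lies between $1/z$ and $z$. It follows that
\begin{equation}\label{birth_comparison}
\big|NU_N^2\psi(U_N)-nU_n^2\psi(U_n)\big|\leq\|\psi\|\,\omega(z)\,nU_n^2 .
\end{equation}

The atom of $M_{K,z}$ due to deaths has mass
\[
\Lambda_K(\{0\})\,\frac{d/z+r_K}{d+r_K}\Big(\frac N{N-1}\Big)^2,
\]
and the middle factor lies between $1$ and $1/z$. The same expression with the square removed equals $d_K(z)$. This proves \eqref{mass}.
The mass of the atom differs from $\Lambda_K(\{0\})$ by at most $\omega(z)+6\max(1,1/z)/N$, and the atom is within $2/N$ of the origin.
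Now $\max(1,1/z)/N$ is at most $4/n$ if $z\geq1/2$, and at most $2\omega(z)$ otherwise.
With \eqref{birth_comparison}, this proves \eqref{comparison}.

By \eqref{U_scaling}, $ng'(yn)=bnq(yn)\leq\lambda_K\max(1,y^{-2})$.
Integrating from $1$ to $z$ gives $|g(zn)-g(n)|\leq\lambda_K\max(1,1/z)|z-1|$.
Since $\lambda_K\Delta_K(z)=g(zn)-g(n)+r_K(1-z)$, we obtain \eqref{restoring}.
The last statement was noted after \eqref{def:nK}.
\end{proof}

\subsection{Regular variation}

We use the characterisation theorem, the uniform convergence theorem, Potter's bounds and Karamata's theorem from \cite[Chapter~1]{BGT87}.
Let $B_n$ be the probability measure $\E[U_n^2\delta_{U_n}]/q(n)$.

\begin{lemma}\label{lem:RV}
The following are equivalent:
\textup{(a)} $\Lambda_K$ converges weakly as $K\to\infty$;
\textup{(b)} $B_n$ converges weakly as $n\to\infty$;
\textup{(c)} $q$ is regularly varying;
\textup{(d)} $\RV{\alpha}$ holds for some $\alpha\in[0,2]$.
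In that case both limits equal $\beta_\alpha$, and
\begin{equation}\label{q_asymptotics}
q(n)\sim\Gamma(2-\alpha)\Gamma(1+\alpha)\P(\xi>n)\quad\text{if }\alpha<2,\qquad q(n)\sim n^{-2}\E[\xi^2\one_{\xi\leq n}]\quad\text{if }\alpha=2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{U_scaling},
\[
\frac{q(zn)}{q(n)}=\int\big(z(1-u)+u\big)^{-2}B_n(du).
\]
Under (b), this ratio has a limit between $1$ and $z^{-2}$ for every $z>0$. So $q$ is regularly varying, with index $-\alpha$ for some $\alpha\in[0,2]$.
Conversely, if $q$ has index $-\alpha$, then every limit point $B$ of $(B_n)$ satisfies $\int(1-s(1-u))^{-2}B(du)=(1-s)^{-\alpha}$ for $s\in[0,1)$.
Expanding in $s$ gives $\int(1-u)^jB(du)=\alpha(\alpha+1)\cdots(\alpha+j-1)/(j+1)!$, so $B=\beta_\alpha$.
Thus (b) and (c) are equivalent. They imply (d), because
\[
\frac{\P(\xi>n)}{q(n)}=\int_{(1/2,1]}\frac{B_n(du)}{u^2},\qquad\frac{\E[\xi^2\one_{\xi\leq n}]}{n^2q(n)}=\int_{[0,1/2]}\frac{B_n(du)}{(1-u)^2}.
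\]
Indeed, the first ratio has a positive limit if $\alpha<2$, and the second tends to $1$ if $\alpha=2$.

Next, Fubini's theorem gives
\[
q(n)=\int_0^\infty\P(\xi>ny)\frac{2y\,dy}{(1+y)^3},\qquad n^2q(n)=\int_0^\infty\E[\xi^2\one_{\xi\leq ny}]\frac{2\,dy}{(1+y)^3}.
\]
Under (d), Potter's bounds and dominated convergence yield \eqref{q_asymptotics}, and hence (c).
(In the first integral, the range $ny\leq C$ contributes only $O(n^{-2})$.)

Finally, $\Lambda_K$ is a mixture of $B_{n_K}$ and $\delta_0$.
If $\E[\xi^2]<\infty$, then $\RV{2}$ holds and both measures tend to $\delta_0$.
Otherwise, the weight of $\delta_0$ is at most $\E[nU_n]/\E[(nU_n)^2]$ with $n=n_K$.
This tends to zero, by monotone convergence if $m<\infty$ and by Jensen's inequality if $m=\infty$.
Since $n_K$ takes all large values, (a) and (b) are equivalent.
\end{proof}

Let $\ell(n):=bn\,\E[-\log(1-U_n)-U_n]$.

\begin{lemma}\label{lem:SV}
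We have $\ell(zn)\leq z^*\ell(n)$. Under $\SV$, $g(n)\sim b\mu(n)$, $\ell(n_K)=o(r_K)$ and $\kappa_K\to\infty$.
Conversely, $\kappa_K\to\infty$ implies $\SV$.
\end{lemma}

\begin{proof}
The function $\log(1+y)-y/(1+y)=y^2\int_0^1v(1+vy)^{-2}dv$ is increasing, and its ratio to $y^2$ is decreasing. This gives the first claim.
By Fubini's theorem,
\[
n\,\E[U_n]=\int_0^\infty\mu(ny)\frac{2\,dy}{(1+y)^3},\qquad n\,\E[-\log(1-U_n)]=\int_0^\infty\mu(ny)\frac{dy}{(1+y)^2}.
\]
Under $\SV$, both integrals are equivalent to $\mu(n)$, by Potter's bounds. Hence $\ell(n)=o(g(n))$.
Since $u^2\leq2(-\log(1-u)-u)$, we also have $\lambda_K\leq2\ell(n_K)+g(n_K)/n_K=o(r_K)$.

Conversely, if $\kappa_K\to\infty$, then $ng'(n)/g(n)\to0$, so $g$ is slowly varying.
Then so is $\mu$, because $g(n)\leq b\mu(n)\leq(1+\varepsilon)g(n/\varepsilon)$ for every $\varepsilon>0$.
\end{proof}

\subsection{A convergence criterion}

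We recall the following consequence of \cite[Theorems~3.9.1, 3.9.4 and 4.8.10]{EK86}.

\begin{lemma}\label{lem:EK}
Let $E$ be a compact metric space and $A$ a linear operator from a dense subalgebra of $C(E)$ to $C(E)$.
Assume that the martingale problem for $A$ started from $x_0$ has at most one solution in $\D([0,\infty),E)$.
Let $X_K$ be adapted processes with paths in this space, such that $X_K(0)\to x_0$ in probability.
Assume that, for each $F$ in the domain of $A$,
\[
F(X_K(t))-\int_0^t\big(AF(X_K(s))+\varepsilon^F_K(s)\big)ds
\]
is a martingale, where $\E\int_0^T|\varepsilon_K^F(s)|ds\to0$ for all $T$.
Then the martingale problem has a solution, and $X_K$ converges to it in distribution.
\end{lemma}

\section[Approximation by a Lambda-Fleming-Viot process]{Approximation by a $\Lambda$-Fleming-Viot process}\label{sec:SV}

\subsection{Proof of Theorem~\ref{thm:SV}}

Until Subsection~\ref{subsec:converseSV}, we assume $\SV$.
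After changing the initial condition on an event of arbitrarily small probability, we may assume that $2\delta\leq Z_K(0)\leq1/\delta$ for some $\delta\in(0,1/6]$. Constants may depend on $\delta$.
Let $\tau_K:=\inf\{t:Z_K(t)\leq\delta\}$.
The following two lemmas are proved in Subsection~\ref{subsec:size}.

\begin{lemma}\label{lem:size}
For large $K$, the population almost surely does not explode before $\tau_K$. For every $T>0$,
\[
\E\int_0^{T\wedge\tau_K}\big(V+\omega\big)(Z_K(t))\,dt\to0\qquad\text{and}\qquad\P(\tau_K\leq T)\to0.
\]
\end{lemma}

\begin{lemma}\label{lem:uniform}
Along any sequence for which $\Lambda_K\to\delta_0$ and $Z_K(0)\to1$ in probability, we have $\sup_{t\leq T}|Z_K(t)-1|\to0$ in probability.
\end{lemma}

To describe the genealogy, we attach a mark to each birth.
If the size goes from $N$ to $N+k$, we draw a uniform subset of $[N+k]$ with $k+1$ elements, independently of everything else, and let $S$ be its intersection with $[l]$.
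We record the mark $S$ when $|S|\geq2$.
Any finite configuration of marks on $[0,T]$ defines a coalescent: start from $l$ singletons at time $T$, go backwards, and at each mark $S$ merge the blocks whose rank, in the order of least elements, belongs to $S$.
Let $\psi_i(u):=u^{i-2}(1-u)^{l-i}$. We prove the following in Subsection~\ref{subsec:marks}.

\begin{lemma}\label{lem:marks}
For any offspring distribution, conditionally on a path of $Z_K$ which does not explode on $[0,T]$ and satisfies $n_KZ_K(T)\geq l$, the coalescent defined by the marks has the law of $\Pi^K_{l,T}$.
For $N\geq2l$, a birth with $u=k/(N+k)$ receives a given mark $S$ of size $i\geq2$ with probability
\begin{equation}\label{mark_prob}
u^i(1-u)^{l-i}+\one_{i=2}\,\frac uN+O\Big(\frac{u^2}N\Big)=O(u^2),
\end{equation}
uniformly in $k$. For $z>\delta$, the rate $\pi_{K,S}(z)$ of such marks in state $z$ satisfies
\begin{equation}\label{mark_rate}
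\big|\pi_{K,S}(z)-\la\Lambda_K,\psi_i\ra\big|\leq C\big(\omega(z)+1/n_K\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:SV}, i)--iii)]
Part i) follows from Lemma~\ref{lem:size} and \eqref{V_omega}.

For iii), we apply Lemma~\ref{lem:EK} to $\rho^K_{\cdot\wedge\tau_K}$ and $A_\Lambda$.
By \eqref{generator}, \eqref{G_bound} and \eqref{comparison}, the error term satisfies
\[
|\varepsilon^F_K(s)|\leq C\big(\omega(Z_K(s))+1/n_K\big)\one_{s<\tau_K}+C\one_{s\geq\tau_K}+\sup_\rho|A_{\Lambda_K}F(\rho)-A_\Lambda F(\rho)|.
\]
The last term tends to zero by \eqref{G_bound}, and the first two are controlled by Lemma~\ref{lem:size}.
Since $\P(\tau_K\leq T)\to0$ for all $T$, the stopping can be removed.
The last claim in iii) is Lemma~\ref{lem:uniform}.

For ii), write $\bar\pi_S:=\la\Lambda_K,\psi_{|S|}\ra$ and $\pi_S:=\pi_{K,S}(Z_K(t-))$. We modify the marks as follows.
Up to time $\tau_K$, we keep each mark $S$ with probability $1\wedge(\bar\pi_S/\pi_S)$ and add new marks $S$ at rate $(\bar\pi_S-\pi_S)_+$.
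After $\tau_K$, we use only new marks, at rate $\bar\pi_S$.
The resulting counting processes have constant intensities $\bar\pi_S$ and no common jumps.
By Watanabe's theorem \cite[Chapter~II]{Br81}, they are independent Poisson processes.
Read backwards from $T$, they define the $\Lambda_K$-coalescent, since for $J\subset[j]$ with $|J|=i\geq2$,
\[
\sum_{S:\,S\cap[j]=J}\bar\pi_S=\int u^{i-2}(1-u)^{j-i}\Lambda_K(du).
\]
The total variation distance in ii) is thus at most
\[
\P(\tau_K\leq T)+\sum_S\E\int_0^{T\wedge\tau_K}\big|\pi_{K,S}(Z_K(t))-\bar\pi_S\big|\,dt,
\]
which tends to zero by \eqref{mark_rate} and Lemma~\ref{lem:size}.
\end{proof}

\subsection{Control of the population size}\label{subsec:size}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
We use two Lyapunov functions.

\paragraph*{Bound on the time integral}
Let $W(z):=\log z+1/z-1\geq0$. Then
\[
W\Big(\frac z{1-u}\Big)-W(z)=\Big(1-\frac1z\Big)u+\big(-\log(1-u)-u\big).
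\]
The last term is at most $u^2/2$ when $u<0$.
By \eqref{drift}, \eqref{mass}, \eqref{restoring} and Lemma~\ref{lem:SV}, for $z>\delta$,
\[
\cL_KW(z)\leq-\Big(\kappa_K-\frac1\delta\Big)V(z)+\frac2{\delta^2}+\Big(\frac{\ell(n_K)}{\lambda_K}+2\Big)z^*.
\]
We have $\kappa_K\to\infty$, $\ell(n_K)/\lambda_K=o(\kappa_K)$ and $z^*\leq V(z)+2$.
Hence there exist $\varepsilon_K\to0$ such that $\cL_KW\leq-\kappa_KV/2+\varepsilon_K\kappa_K$ on $(\delta,\infty)$, for large $K$.
Since $W(z)\to\infty$ as $z\to\infty$, Dynkin's formula excludes explosion before $\tau_K$. It also gives
\[
\E\int_0^{T\wedge\tau_K}V(Z_K(t))\,dt\leq\frac{2\,\E[W(Z_K(0))]}{\kappa_K}+2\varepsilon_KT\longrightarrow0.
\]
The bound for $\omega$ follows from \eqref{V_omega} and the Cauchy-Schwarz inequality.

\paragraph*{Bound on the stopping time}
We work with $w=1/z$, whose jumps are $w\to w-uw$.
Let $\chi(w):=(w-1/(2\delta))_+^2$.
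If $z\geq3\delta$ and $K$ is large, then $\cL_K\chi=0$.
If $\delta<z<3\delta$, then $z<1/2$, so \eqref{restoring} gives $\Delta_K(z)\geq d_K(z)$ for large $K$.
Since $\chi'$ is non-negative and $2$-Lipschitz,
\[
\cL_K\chi\leq-\chi'(w)\,w\big(\Delta_K(z)-d_K(z)\big)+w^2M_{K,z}([-1,1])\leq4\delta^{-3}\leq8\delta^{-3}V(z).
\]
The function $\chi$ vanishes at time $0$ and is at least $1/(4\delta^2)$ at time $\tau_K$. Therefore
\[
\P(\tau_K\leq T)\leq\frac{32}\delta\,\E\int_0^{T\wedge\tau_K}V(Z_K(t))\,dt\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Now let $\chi(w):=(w-1)^4$, again with $w=1/z<1/\delta$.
The inequality $(x+y)^4\leq x^4+4x^3y+8x^2y^2+3y^4$ gives
\[
\cL_K\chi\leq-4(w-1)^3w\big(\Delta_K(z)-d_K(z)\big)+\int\big(8(w-1)^2w^2+3w^4u^2\big)M_{K,z}(du).
\]
We have $(w-1)^3\Delta_K(z)\geq0$ and $(w-1)^2=V(z)/z$. So \eqref{mass} and \eqref{comparison} yield
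\[
\cL_K\chi\leq C\Big(V(z)+\omega(z)+\frac1{n_K}+\int u^2\Lambda_K(du)\Big).
\]
Stop the process at $T\wedge\tau_K$ or at the first time that $|Z_K-1|>\varepsilon$, whichever comes first.
By Lemma~\ref{lem:size}, the expectation of $\chi$ at this time tends to zero.
We conclude by noting that $\chi\geq(\varepsilon/(1+\varepsilon))^4$ when $|z-1|>\varepsilon$.
\end{proof}

\subsection{The marks}\label{subsec:marks}

\begin{proof}[Proof of Lemma~\ref{lem:marks}]
Condition on the path of $Z_K$. After each jump, number the individuals in a fresh uniformly random order.
For each jump, consider the map which sends the number of an individual just after the jump to the number of its ancestor just before.
Parents and victims are chosen uniformly, so these maps are independent, and the law of each one is invariant under permutations of its domain.
At a death the map is injective. At a birth it identifies a uniform set of $k+1$ numbers, those of the parent and its children, and is otherwise injective.
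We may therefore replace the numbers of the $j$ current ancestors of the sample by $1,\dots,j$ without changing the law of the genealogy. This proves the first claim.

With $(x)_i$ the falling factorial, the probability of the mark $S$ is
\[
\frac{(k+1)_i\,(N-1)_{l-i}}{(N+k)_l}=\frac{(k+1)_i}{(N+k)^i}\,(1-u)^{l-i}\big(1+O(1/N)\big).
\]
The first factor on the right is $u^2+u(1-u)/N$ if $i=2$, and $u^i+O(u^2/N)$ if $i\geq3$.
Since $u/N\leq2u^2$, this proves \eqref{mark_prob}.
Multiplying by the birth rate and using \eqref{mass},
\[
\pi_{K,S}(z)=\frac{bN}{\lambda_K}\E\big[U_N^2\psi_i(U_N)\big]+\one_{i=2}\frac{b\,\E[U_N]}{\lambda_K}+O\Big(\frac{z^*}N\Big).
\]
The first two terms, with $n_K$ in place of $N$, add up to $\la\Lambda_K,\psi_i\ra$.
Hence \eqref{mark_rate} follows from \eqref{birth_comparison} and the fact that $U_N/U_{n_K}$ lies between $1$ and $1/z$.
\end{proof}

\subsection{Necessity of the slow variation}\label{subsec:converseSV}

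It remains to prove the last statement of Theorem~\ref{thm:SV}.
If $\SV$ fails, then $\kappa_K$ is bounded along some sequence, by Lemma~\ref{lem:SV}.
Along this sequence $g(n_K)\leq C\lambda_K$. It follows that $\lambda_K\sim bn_Kq(n_K)$ and
\[
\int u^{-1}B_{n_K}(du)=\frac{g(n_K)}{bn_Kq(n_K)}\leq C.
\]
So there is $\varepsilon\in(0,1/4)$ such that $B_{n_K}([2\varepsilon,1])\geq1/2$, which implies $\P(\xi\geq2\varepsilon n_K)\geq q(n_K)/2$.
Thus, for large $K$ and while $Z_K\geq1/2$, upward jumps of $Z_K$ of size at least $2\varepsilon$ occur at rate at least $1/5$.

Let $\chi$ be a non-decreasing Lipschitz function, equal to $0$ on $[0,1+\varepsilon/2]$ and to $1$ on $[1+\varepsilon,\infty]$.
Births contribute a non-negative amount to $\cL_K\chi(z)$, and at least $1/5$ if $|z-1|\leq\varepsilon/2$.
Deaths contribute only if $1+\varepsilon/2<z\leq2$, and their contribution is then at least $-Cz(d+r_Kz)/\lambda_K\geq-C$.
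Setting $P_K(t):=\P(|Z_K(t)-1|>\varepsilon/2)$, we obtain
\[
P_K(t)\geq\E[\chi(Z_K(t))]\geq\frac t5-C\int_0^tP_K(s)\,ds.
\]
Integrating in $t$ shows that $\int_0^TP_K(t)dt$ does not tend to zero. Hence i) fails.\qed

\section[Convergence when alpha is less than 1]{Convergence to a time-changed process when $\alpha<1$}\label{sec:heavy}

\subsection{Proof of Theorem~\ref{thm:heavy}}

By Lemma~\ref{lem:RV}, $q$ is regularly varying with index $-\alpha$.
Karamata's theorem gives $g(n)\sim\gamma bnq(n)$. Therefore
\begin{equation}\label{heavy_asymptotics}
\lambda_K\sim bn_Kq(n_K)\to\infty,\qquad\kappa_K\to\gamma,\qquad\int u^{-1}B_n(du)\to\gamma.
\end{equation}
Let $a_K(y):=byn_Kq(yn_K)/\lambda_K$ be the mass of the birth part of $M_{K,y}$.
Then $a_K(y)\to y^{1-\alpha}$, uniformly on compact subsets of $(0,\infty)$.

Fix $\delta>0$ such that $z\in(2\delta,1/(2\delta))$.
Let $(Y_K,R^K)$ be the process $(Z_K,\rho^K)$ in the clock $s=\int_0^ta_K(Z_K(v))dv$, up to and including the exit time $\sigma_K$ of $Y_K$ from $(\delta,1/\delta)$.
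The original time is recovered as
\[
I_K(s):=\int_0^s\frac{dv}{a_K(Y_K(v))}.
\]
For $s\leq\sigma_K$, let $D_K(s)$ be the product of the factors $1-u$ over all births up to time $s$, and set $J_K(s):=-\log(Y_K(s)D_K(s))$.
After $\sigma_K$, we let $(D_K,R^K)$ continue with the dynamics \eqref{def:DR}.
We prove the following in Subsection~\ref{subsec:clock}.

\begin{lemma}\label{lem:clock}
The martingale problem associated with \eqref{def:DR} is well posed, and $(D_K,R^K)$ converges in distribution to $(D,R)$. Moreover, for $s\leq\sigma_K$,
\begin{equation}\label{eq:JK}
J_K(s)=-\log z+\gamma\int_0^se^{-\alpha J_K(v)}D_K(v)^{-\alpha}dv+\eta_K(s),
\end{equation}
where $\sup_{s\leq s_0\wedge\sigma_K}|\eta_K(s)|\to0$ in probability for every $s_0>0$.
\end{lemma}

By Skorokhod's representation theorem, we may assume that, along any given sequence of values of $K$, these convergences hold almost surely.

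\begin{proof}[Proof of Theorem~\ref{thm:heavy}, i)]
For an integer $j\geq1$ and $s\in[j,j+1]$, \eqref{def:Y} gives
\[
Y(s)^{-\alpha}\geq\alpha\gamma\,\big(D(j+1)/D(j-1)\big)^\alpha.
\]
For even $j$, these lower bounds are positive, independent and identically distributed. Hence $I(\infty)=\infty$ almost surely.

By \eqref{def:Y}, $J:=-\log(YD)$ solves $J'=\gamma e^{-\alpha J}D^{-\alpha}$ with $J(0)=-\log z$.
Fix $s_0>0$, and work on the event that $Y$ stays in $(2\delta,1/(2\delta))$ on $[0,s_0]$.
Almost surely, $s_0$ is a continuity point of $(D,R)$ and $D(s_0)>0$. So $D_K^{-\alpha}\to D^{-\alpha}$ boundedly and almost everywhere on $[0,s_0]$.
The functions $J_K$ and $J$ are non-decreasing, and $x\mapsto e^{-\alpha x}$ is Lipschitz on $[-\log z-1,\infty)$.
By \eqref{eq:JK} and Gronwall's lemma,
\[
\sup_{s\leq s_0\wedge\sigma_K}|J_K(s)-J(s)|\to0.
\]
Since $J$ is continuous, $(e^{-J}/D_K,R^K)$ converges to $(Y,R)$ in the Skorokhod topology on $[0,s_0]$.
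As $Y_K=e^{-J_K}/D_K$ up to and including time $\sigma_K$, it follows that $\sigma_K>s_0$ for large $K$, and that $(Y_K,R^K)\to(Y,R)$ on $[0,s_0]$.
Then $I_K\to I$ uniformly on $[0,s_0]$.
These functions are continuous and strictly increasing, so the convergence is preserved by composition with their inverses.
Thus $(Z_K,\rho^K)\to(Z,\rho)$ on $[0,T]$ if $T<I(s_0)$ and $T$ is not a jump time.
By \eqref{jumps:Zrho}, a fixed $T$ is almost surely not a jump time.
Letting $\delta\to0$ and then $s_0\to\infty$ proves the first claim.

For the genealogy, we use the marks of Lemma~\ref{lem:marks}.
By \eqref{mark_prob}, consider the marks on $[0,T]$ produced by births with $u\leq\varepsilon$ before $Z_K$ leaves $(\delta,1/\delta)$. Their expected number is at most
\[
CT\sup_{N\geq\delta n_K}B_N([0,\varepsilon])\longrightarrow CT\beta_\alpha([0,\varepsilon]),
\]
where $C$ depends on $\delta$ and $l$. This limit vanishes as $\varepsilon\to0$, and the same bound holds for the corresponding mergers in $\Pi_{l,T}$.
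The process $Z$ has finitely many jumps with $u>\varepsilon$ on $[0,T]$, and almost surely none with $u=\varepsilon$.
The times and sizes of the births with $u>\varepsilon$ converge to those of these jumps.
Given the path of $Z_K$, their marks are independent, and by \eqref{mark_prob} their laws converge to those obtained by selecting each element of $[l]$ independently with probability $u$.
Letting $\varepsilon\to0$ and then $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}, ii)]
Here $\gamma=1$. The process $(D,R)$ stays at $(1,\rho_0)$ for a standard exponential time $\mathbf e$, and then stays at $(0,\delta_x)$, where $x$ has law $\rho_0$ and is independent of $\mathbf e$.
Hence there are times $\mathbf e_K\to\mathbf e$ such that $(D_K,R^K)\to(1,\rho_0)$ uniformly on $[0,\mathbf e_K)$ and $(D_K,R^K)(\mathbf e_K)\to(0,\delta_x)$.
By \eqref{eq:JK},
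\[
Y_K(s)=ze^{-s-\eta_K(s)}/D_K(s)\qquad\text{for }s\leq\sigma_K.
\]
On the event $\{ze^{-\mathbf e}>2\delta\}$, we deduce that $\sigma_K=\mathbf e_K$ for large $K$, and that
\[
\zeta_K:=I_K(\sigma_K)\longrightarrow\int_0^{\mathbf e}\frac{e^s}z\,ds=:\zeta,\qquad\P(\zeta>t)=\P\big(\mathbf e>\log(1+zt)\big)=\frac1{1+zt}.
\]
So $\rho^K\to\rho_0$ uniformly on $[0,\zeta_K)$, and $\rho^K_{\zeta_K}\to\delta_x$.
The processes $\la\rho^K,\phi\ra$ and $\la\rho^K,\phi^2\ra$ are martingales, and $\la\rho,\phi\ra^2\leq\la\rho,\phi^2\ra$.
By Doob's inequality, the conditional probability, given the past at time $\zeta_K$, that $\la\rho^K,\phi\ra$ later moves by more than $\varepsilon$ is at most $H(\rho^K_{\zeta_K})/\varepsilon^2$.
This tends to zero on the above event. Letting $\delta\to0$ gives the result.
\end{proof}

\subsection{The process in the new clock}\label{subsec:clock}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
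For a measure $B$ on $(0,1]$ with $\int u^{-1}B(du)<\infty$, an integer $i\geq0$ and $F\in\mathcal D$, let
\[
\mathcal A_B[y^iF](y,\rho):=y^i\int\Big((1-u)^iG_F(\rho,u)-\frac{1-(1-u)^i}{u^2}F(\rho)\Big)B(du).
\]
The generator of \eqref{def:DR} is $\mathcal A_{\beta_\alpha}$.
For fixed $i$ and $\phi_1,\dots,\phi_j$, it preserves the finite-dimensional space spanned by the functions $y^i\prod_{P\in\pi}\la\rho,\prod_{k\in P}\phi_k\ra$, where $\pi$ ranges over the partitions of $[j]$.
The moments of any solution of the martingale problem therefore solve a closed system of linear differential equations.
They determine its one-dimensional marginals, and uniqueness follows from \cite[Theorem~4.4.2]{EK86}.
Existence follows by applying Lemma~\ref{lem:EK} to the jump processes obtained by restricting $\beta_\alpha$ to $[\varepsilon,1]$.

Before $\sigma_K$, when the size is $N$, births contribute exactly $\mathcal A_{B_N}$ to the generator of $(D_K,R^K)$.
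The function $(1-(1-u)^i)/u^2$ is the sum of $i/u$ and a polynomial.
By Lemma~\ref{lem:RV} and \eqref{heavy_asymptotics}, $\mathcal A_{B_N}[y^iF]\to\mathcal A_{\beta_\alpha}[y^iF]$ uniformly as $N\to\infty$.
Deaths contribute $O(d_K(Y_K)/a_K(Y_K))$, which is $O(1/n_K)$ by \eqref{heavy_asymptotics}.
Lemma~\ref{lem:EK} now gives the convergence of $(D_K,R^K)$.

The process $J_K$ does not change at births, and increases by $\log(N/(N-1))$ at a death.
In the new clock, deaths occur at rate $N(d+r_KY_K)/(\lambda_Ka_K(Y_K))$. So the drift of $J_K$ is
\[
\big(1+O(1/N)\big)\frac{d/\lambda_K+\kappa_KY_K}{a_K(Y_K)}=\gamma Y_K^\alpha+o(1),
\]
uniformly before $\sigma_K$.
The predictable variation of its martingale part on $[0,s_0\wedge\sigma_K]$ is $O(1/n_K)$.
Since $Y_K=e^{-J_K}/D_K$, Doob's inequality gives \eqref{eq:JK}.
\end{proof}

\section{Classification of the limits}\label{sec:necessity}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:genealogy}}

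We need two more lemmas, which are proved in the next two subsections.
The first makes no assumption on the tail of $\xi$. In particular, it allows the population to explode.

\begin{lemma}\label{lem:expansion}
Assume that $Z_K(0)\to1$ in probability. For every $F\in\mathcal D$, there exist $C>0$ and $\varepsilon_K\to0$ such that, for all $t\in[0,1]$,
\[
\big|\E[F(\rho^K_t)]-F(\rho_0)-tA_{\Lambda_K}F(\rho_0)\big|\leq Ct^{3/2}+\varepsilon_K.
\]
\end{lemma}

\begin{lemma}\label{lem:notFV}
Let $\rho$ be the limit in Theorem~\ref{thm:heavy} with $z=1$, and let $\phi$ be such that $H(\rho_0)>0$.
Then the function $t\mapsto\E[H(\rho_t)]$ is not equal to $t\mapsto e^{-t}H(\rho_0)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\phi\in C(\X)$ and $j\geq1$, let $F_j(\rho):=\la\rho-\rho_0,\phi\ra^{2j}$ and $m_j:=\la\rho_0,(\phi-\la\rho_0,\phi\ra)^{2j}\ra$.
By \eqref{G_bound},
\begin{equation}\label{A_Fj}
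A_\Lambda F_j(\rho_0)=m_j\int u^{2j-2}\Lambda(du).
\end{equation}
Since $\rho_0$ is not a Dirac mass, some $\phi$ satisfies $H(\rho_0)>0$, and then $m_j>0$ for all $j$.

\paragraph*{Necessity}
Let $(\theta_K)$ be a non-degenerate time scale.
Consider a sequence of values of $K$ along which $\theta_K\to\theta\in[0,\infty]$ and $\Lambda_K\to\Lambda$.

If $\theta=0$, Lemma~\ref{lem:expansion} gives $\E[F_1(\tilde\rho_t)]=0$ for all $t$ and all $\phi$. Then $\tilde\rho_t=\rho_0$ almost surely, which is excluded.

From now on, fix $\phi$ with $H(\rho_0)>0$.
Suppose that $\theta=\infty$.
The process $F_1(\rho^K)$ is a submartingale, so for all $t>0$ and $h\in(0,1]$,
\[
\E[F_1(\tilde\rho_t)]\geq\liminf_K\E[F_1(\rho^K_h)]\geq hm_1-Ch^{3/2}.
\]
The right hand side is positive for small $h$. This contradicts the fact that $\tilde\rho_t\to\rho_0$ as $t\downarrow0$.

Hence $\theta\in(0,\infty)$. By Lemma~\ref{lem:expansion} and \eqref{A_Fj},
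\begin{equation}\label{identification}
\lim_{t\downarrow0}\frac{\E[F_j(\tilde\rho_t)]}t=\theta\,m_j\int u^{2j-2}\Lambda(du),\qquad j\geq1.
\end{equation}
The left hand side does not depend on the sequence, and a finite measure on $[0,1]$ is determined by its even moments.
So $\theta$ and $\Lambda$ do not depend on the sequence either.
By compactness, $\theta_K\to\theta$ and $\Lambda_K\to\Lambda$ as $K\to\infty$.
Lemma~\ref{lem:RV} then shows that $\RV{\alpha}$ holds for some $\alpha\in[0,2]$, and that $\Lambda=\beta_\alpha$.

\paragraph*{Sufficiency}
Assume $\RV{\alpha}$. If $\alpha\geq1$, then $\SV$ holds and $\Lambda_K\to\beta_\alpha$, so Theorem~\ref{thm:SV} applies. If $\alpha<1$, Theorem~\ref{thm:heavy} applies.
In both cases $\rho^K$ converges to a process $\rho$ with no fixed discontinuities.
If $\theta_K\to\theta\in(0,\infty)$, then $\rho^K_{\theta_Kt}$ converges in distribution to $\rho_{\theta t}$.
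This limit is non-degenerate, since Lemma~\ref{lem:expansion} gives $\E[F_1(\rho_t)]=tm_1+O(t^{3/2})$.

\paragraph*{Conclusion of the proof}
Let $\alpha<1$, and suppose that $\rho$ has the marginals of a $\Lambda$-Fleming-Viot process.
By \eqref{H_jump}, $\E[H(\rho_t)]=e^{-at}H(\rho_0)$ with $a=\Lambda([0,1])$.
Lemma~\ref{lem:expansion}, applied to $F=H$, shows that $a=1$. This contradicts Lemma~\ref{lem:notFV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genealogy}]
Under ii), $\Lambda_K\to\beta_\alpha$, so the finitely many transition rates of the $\Lambda_K$-coalescent on $[l]$ converge.
This gives convergence in total variation on $[0,T]$, and Theorem~\ref{thm:SV} ii) yields i) with $\theta_K=1$.

Assume i). The genealogy does not depend on the types, so we may take $\X=\{0,1\}$ and $\rho_0$ uniform.
Since i) holds for all $l$, the population size at the sampling time is finite with high probability and tends to infinity in probability.
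Sampling with or without replacement is therefore asymptotically the same.
Given the genealogy, the initial ancestors of the sample are drawn uniformly without replacement from the initial population.
Hence $\E[\la\rho^K_{\theta_KT},\phi\ra^l]$ converges to the right hand side of \eqref{duality} at time $T$.
So $(\theta_K)$ is a non-degenerate time scale, and the $\tilde\rho_t$ are the marginals of the $\Lambda$-Fleming-Viot process.
Theorem~\ref{thm:main} gives ii).
Comparing \eqref{A_Fj} with \eqref{identification} shows that $\Lambda=\theta\beta_\alpha$.
\end{proof}

\subsection{The small-time expansion}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
By linearity, we may take $F(\rho)=f(\la\rho,\phi\ra)$.
After changing the initial condition on an event of vanishing probability, we may assume that $|Z_K(0)-1|$ is bounded by a deterministic quantity which tends to zero.
Let $\sigma_K$ now be the exit time of $Z_K$ from $(n_K^{-1/2},n_K^{1/2})$.
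For large $K$, the population size exceeds $n_0$ before $\sigma_K$.
Below, the terms $o(1)$ tend to zero as $K\to\infty$, uniformly in $t\in[0,1]$.

\paragraph*{A weighted Lyapunov function}
The proof rests on the identity
\[
(1-u^2)V\Big(\frac z{1-u}\Big)-V(z)=u\Big(z-\frac1z\Big)+u^2\Big(2-\frac{1-u}z\Big),
\]
whose right hand side stays bounded as $u\uparrow1$.
With \eqref{H_jump} and \eqref{drift}, it gives
\[
\cL_K(VH)(z,\rho)=H(\rho)\Big[\Big(z-\frac1z\Big)\big(\Delta_K(z)-d_K(z)\big)+\int\Big(2-\frac{1-u}z\Big)M_{K,z}(du)\Big].
\]
By Lemma~\ref{lem:comparison}, $(z-1/z)\Delta_K(z)\leq0$ when $zn_K\geq n_0$.
Because of the atom due to deaths, $\int(1-u)M_{K,z}(du)\geq d_K(z)$, so
\[
-\Big(z-\frac1z\Big)d_K(z)\leq\frac{d_K(z)}z\leq\int\frac{1-u}z\,M_{K,z}(du).
\]
By \eqref{mass} and \eqref{V_omega}, we obtain $\cL_K(VH)\leq8(V+2)H$.
As $H$ is bounded, Dynkin's formula and Gronwall's lemma give
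\begin{equation}\label{weighted}
\E\big[V(Z_K(t\wedge\sigma_K))\,H(\rho^K_{t\wedge\sigma_K})\big]\leq Ct+o(1).
\end{equation}

\paragraph*{Bound after the exit time}
Since $V(Z_K(\sigma_K))\geq\sqrt{n_K}-2$, \eqref{weighted} implies that $\E[H(\rho^K_{\sigma_K})\one_{\sigma_K\leq1}]=o(1)$.
The processes $\la\rho^K,\phi\ra$ and $\la\rho^K,\phi^2\ra$ are bounded martingales, so
\begin{equation}\label{after_exit}
\E\big[\la\rho^K_t-\rho^K_{t\wedge\sigma_K},\phi\ra^2\big]+\E\big[H(\rho^K_t)\one_{\sigma_K\leq t}\big]=\E\big[H(\rho^K_{\sigma_K})\one_{\sigma_K\leq t}\big]=o(1).
\end{equation}
In particular, $\E[F(\rho^K_t)]=\E[F(\rho^K_{t\wedge\sigma_K})]+o(1)$.

\paragraph*{Bound before the exit time}
By \eqref{G_bound} and \eqref{comparison},
\[
|\cL_KF(z,\rho)-A_{\Lambda_K}F(\rho)|\leq CH(\rho)\big(\omega(z)+1/n_K\big).
\]
By \eqref{V_omega}, \eqref{weighted} and the Cauchy-Schwarz inequality, for $s\leq1$,
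\[
\E\big[H(\rho^K_s)\,\omega(Z_K(s))\one_{s<\sigma_K}\big]\leq C\sqrt s+o(1).
\]
We apply Dynkin's formula up to time $t\wedge\sigma_K$.
Since $|A_{\Lambda_K}F|\leq CH$, \eqref{after_exit} allows us to remove the stopping, and we get
\begin{equation}\label{almost_expansion}
\E[F(\rho^K_t)]=\E[F(\rho^K_0)]+\int_0^t\E\big[A_{\Lambda_K}F(\rho^K_s)\big]ds+O(t^{3/2})+o(1).
\end{equation}

\paragraph*{Conclusion of the proof}
Applying \eqref{almost_expansion} to the function $\la\rho,\phi^j\ra^2$ and using the martingale property gives $\E[\la\rho^K_s-\rho^K_0,\phi^j\ra^2]\leq Cs+o(1)$ for each $j$.
By \eqref{G_bound}, $G_F(\rho,u)$ is a polynomial in $u$ and finitely many of the $\la\rho,\phi^j\ra$.
As $\rho^K_0\to\rho_0$ in probability, it follows that
\[
\E\big|A_{\Lambda_K}F(\rho^K_s)-A_{\Lambda_K}F(\rho_0)\big|\leq C\sqrt s+o(1).
\]
Inserting this bound in \eqref{almost_expansion} proves the lemma.
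\end{proof}

\subsection[The decay of the variance when alpha is less than 1]{The decay of the variance when $\alpha<1$}

\begin{proof}[Proof of Lemma~\ref{lem:notFV}]
If $\alpha=0$, then $\E[H(\rho_t)]=H(\rho_0)/(1+t)$, and the claim is clear.

Let $\alpha\in(0,1)$, and set $h_a(t):=\E[Z(t)^aH(\rho_t)]/H(\rho_0)$.
By \eqref{jumps:Zrho} and \eqref{H_jump}, the generator of $(Z,\rho)$ maps $H$ to $-z^{1-\alpha}H$. Since $H$ is bounded,
\begin{equation}\label{h0}
h_0(t)=1-\int_0^th_{1-\alpha}(s)\,ds.
\end{equation}
We next apply the generator to $z^{1-\alpha}H$.
The jumps contribute a multiple of
\[
\int_0^1\big((1+u)(1-u)^\alpha-1\big)u^{-1-\alpha}(1-u)^{\alpha-1}du=\frac1\alpha\Big[u^{-\alpha}\big((1-u)^\alpha-(1-u)^{2\alpha}\big)\Big]_0^1=0,
\]
and the drift $-\gamma z^2$ contributes $-z^{2-\alpha}H$.
By It\^o's formula, the process $Z(t)^{1-\alpha}H(\rho_t)+\int_0^tZ(s)^{2-\alpha}H(\rho_s)ds$ is a local martingale. It is non-negative, so
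\begin{equation}\label{h1}
h_{1-\alpha}(t)+\int_0^th_{2-\alpha}(s)\,ds\leq1.
\end{equation}

Suppose that $h_0(t)=e^{-t}$ for all $t$.
By \eqref{h0}, $h_{1-\alpha}=h_0$ almost everywhere.
By \eqref{h1}, $\int_0^th_{2-\alpha}\leq1-e^{-t}=\int_0^th_0$ for almost every $t$, and hence for every $t$.
Let
\[
\Psi(z):=z^{2-\alpha}-1-\frac{2-\alpha}{1-\alpha}\big(z^{1-\alpha}-1\big).
\]
By strict convexity in the variable $z^{1-\alpha}$, we have $\Psi(z)>0$ for $z\neq1$, while $\Psi(1)=0$.
The two relations just obtained give $\int_0^t\E[\Psi(Z(s))H(\rho_s)]ds\leq0$.
So, almost surely, $Z(s)=1$ for almost every $s$ such that $H(\rho_s)>0$.
By right-continuity, $Z$ is then constant on some interval $[0,\varepsilon)$ with $\varepsilon>0$ random.
This is impossible: since $\int u^{-2}\beta_\alpha(du)=\infty$, the process $Z$ jumps in every time interval.
\end{proof}

\end{document}
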